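\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prob}[Th]{Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{example}{Example}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\nl}{{\rm nl}}
\newcommand{\lin}{\mathcal{L}}

\begin{document}
\title{Asymptotically optimal vectorial Boolean functions in odd dimension from two-to-one functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we use two-to-one functions to study the maximum nonlinearity of $(n,m)$-functions with $n$ odd. For $m=1$, Schmidt proved the Patterson--Wiedemann conjecture that the covering radius bound $2^{n-1}-2^{n/2-1}$ is asymptotically tight. We prove the vectorial statement up to an additive constant from Nyberg's threshold $m=n/2$: for every $\varepsilon>0$ there is a constant $C$ such that balanced $(n,m)$-functions with nonlinearity at least $2^{n-1}-(1+\varepsilon)2^{n/2-1}$ exist for all odd $n$ and all $m\le n/2-C$. In particular, the bent concatenation bound is exceeded for all odd $n\ge 1049$ and all $m\le (n-9)/2$. The main tool turns an arbitrary Boolean function $h$ in $s$ variables into a $(2k+s,k)$-function, for every $k\ge 2^s+s-1$, all of whose components have the Walsh values of $h$ multiplied by $\pm2^k$. Moreover, the weight distributions of the associated binary linear codes are determined.
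\end{abstract}

\section{Introduction}

An $(n,m)$-function is a mapping $F$ from $\gf_2^n$ to $\gf_2^m$. Its components are the $2^m-1$ nontrivial linear combinations of its coordinates. Its nonlinearity $\nl(F)$ is the smallest Hamming distance between a component and an affine Boolean function. This parameter measures the resistance of an S-box to linear cryptanalysis. It is also the minimum distance of the linear code spanned by the coordinates of $F$ and the first-order Reed--Muller code ${\rm RM}(1,n)$, provided that no component is affine \cite{CCZ,Wadayama}. Every $(n,m)$-function satisfies the covering radius bound
\begin{equation}\label{eq:cr}
\nl(F)\le 2^{n-1}-2^{n/2-1}.
\end{equation}
Nyberg \cite{Nyberg} showed that equality can hold if and only if $n$ is even and $m\le n/2$.

For odd $n$, quadratic functions reach the value
\begin{equation}\label{eq:bc}
2^{n-1}-2^{(n-1)/2}=2^{n-1}-\sqrt2\cdot 2^{n/2-1}
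\end{equation}
for every $m\le n$. This value is called the bent concatenation bound, and it is the maximum when $m=n$ \cite{CV}. For $m<n$, the position of the maximum between \eqref{eq:bc} and \eqref{eq:cr} is a long-standing question. In particular, Carlet has asked whether \eqref{eq:cr} can be improved when $n$ is odd and $m<n$; see \cite{CarletOpen,CarletBook}.

Progress has been concentrated on the case $m=1$. Patterson and Wiedemann \cite{PW} exceeded \eqref{eq:bc} for $n=15$ and conjectured that the factor $\sqrt2$ can be replaced by $1+o(1)$. Kavut and Y\"ucel \cite{KY} exceeded \eqref{eq:bc} for $n=9$, and their value $242$ has recently been reported to be optimal \cite{HSS,YiLi,WLW}. The conjecture of Patterson and Wiedemann was proved by Schmidt \cite{Schmidt}, together with its balanced version, which is due to Dobbertin \cite{Dobbertin}. Later, Schmidt \cite{Schmidt2} treated the distance of $\gf_q$-valued functions from $\gf_q$-affine functions for fixed $q$, which is a different measure.

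These methods do not carry over to many outputs. The functions in \cite{Schmidt} are constant on all but one of the cosets of a subgroup of $\gf_{2^n}^*$ of index at most $7n/3$. A vectorial function of this shape has strongly unbalanced components once $m$ is somewhat larger than $\log_2 n$. In the Boolean case one can also pass from a good function $h(z)$ in few variables to the direct sum $g(x)+h(z)$ with $g$ bent. However, if $G$ is a vectorial bent function with $m\ge2$ and $e$ is a fixed vector, then some components of $G(x)+h(z)e$ do not depend on $z$ at all. To our knowledge, no family with $n$ odd and $m$ proportional to $n$ was known to exceed \eqref{eq:bc}.

Two-to-one functions \cite{MQ} offer a way around this difficulty. Ding \cite{Ding15,Ding16} used them to construct codes with few weights, and Li, Li, Helleseth and Qu \cite{LLHQ} developed this idea systematically. The approach of \cite{LLHQ} is to translate sums over the image of a two-to-one function into Walsh transforms, often of quadratic functions, and to read off the weights of a code from these transforms. Our construction has a similar link between image sets and Walsh transforms, in the opposite direction. Whether an element lies in the image of the two-to-one function $t^2+pt$ determines a sign in the Walsh transform of a quadratic form in two variables, and this sign is the same for all components. We show that such signs can be prescribed freely while $p$ runs through an affine subspace. In this way, any Boolean function can be inserted into all components of a vectorial function at once.

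As a result, we prove that balanced $(n,m)$-functions with
$$
\nl(F)= 2^{n-1}-(1+o(1))\,2^{n/2-1}
$$
exist for odd $n$ whenever $n/2-m\to\infty$. Hence the constant in \eqref{eq:cr} cannot be improved in this range. We also obtain explicit improvements of \eqref{eq:bc} for $m\le (n-9)/2$, and linear codes of length $2^n$ and dimension about $3n/2$ with asymptotically optimal minimum distance among the supercodes of ${\rm RM}(1,n)$. The asymptotic result uses Schmidt's theorem as an input. The range $n/2-O(1)<m<n$ is not settled here.

The paper is structured as follows. Section II fixes the notation and collects known results. Section III presents the construction and computes its Walsh transform. Section IV derives the bounds on the nonlinearity, and Section V determines the weight distributions of the codes. Section VI concludes the paper.

\section{Preliminaries}

Throughout, $K=\gf_q$ with $q=2^k$, $\tr$ is the absolute trace of $K$, and $\chi(x)=(-1)^{\tr(x)}$. We often use the identity $\chi(x^2)=\chi(x)$. The dual of an $\gf_2$-vector space $U$ is written $U^*$, except that $K^*=K\setminus\{0\}$.

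\subsection{Walsh transforms, nonlinearity and binary codes}

Let $U$ and $Y$ be $\gf_2$-vector spaces of dimensions $n$ and $m$. We regard any $F:U\to Y$ as an $(n,m)$-function. Its Walsh transform and its linearity are
$$
W_F(\alpha;\beta)=\sum_{w\in U}(-1)^{\alpha(w)+\beta(F(w))},\qquad
\lin(F)=\max_{\alpha\in U^*,\ 0\neq\beta\in Y^*}|W_F(\alpha;\beta)|,
$$
and $\nl(F)=2^{n-1}-\lin(F)/2$. For a Boolean function $h$ we write $W_h(\alpha)$, since there is only one nonzero $\beta$. When $Y=K$, we identify $b\in K$ with the linear form $y\mapsto\tr(by)$.

The function $F$ is balanced if it takes all values equally often, that is, if $W_F(0;\beta)=0$ for all $\beta\ne0$. Given coordinates on $U$, it is $1$-resilient if $W_F(\alpha;\beta)=0$ for all $\beta\neq0$ and all $\alpha$ of Hamming weight at most one. Define
$$
\mu(n,m)=2^{-n/2}\min_F\lin(F),
$$
where $F$ runs over all $(n,m)$-functions. For $m\le n$, define $\mu'(n,m)$ in the same way with $F$ restricted to balanced functions. Thus the maximum nonlinearity equals $2^{n-1}-\mu(n,m)2^{n/2-1}$. The bound \eqref{eq:cr} says that $\mu(n,m)\ge1$, and \eqref{eq:bc} corresponds to the value $\sqrt2$.

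Suppose that $F(0)=0$. The first generic construction in \cite{LLHQ}, applied to $F$, gives the code
\begin{equation}\label{eq:code}
\mathcal{C}_F=\left\{\mathbf{c}_{\alpha,\beta}=\big(\alpha(w)+\beta(F(w))\big)_{w\in U\setminus\{0\}}:\ \alpha\in U^*,\ \beta\in Y^*\right\},
\end{equation}
in which
\begin{equation}\label{eq:wt}
{\rm wt}(\mathbf{c}_{\alpha,\beta})=2^{n-1}-\tfrac12W_F(\alpha;\beta).
\end{equation}
For any $F$, let $\widetilde{\mathcal{C}}_F$ be the code of length $2^n$ spanned by ${\rm RM}(1,n)$ and the components of $F$. If $\lin(F)<2^n$, then $\widetilde{\mathcal{C}}_F$ is a $[2^n,n+m+1,\nl(F)]$ code.

\subsection{Known Boolean functions with high nonlinearity}

We need the following published results.

\begin{Lemma}\label{lem:schmidt}
\cite[Theorems 1 and 2]{Schmidt} We have $\lim_{s\to\infty}\mu(s,1)=\lim_{s\to\infty}\mu'(s,1)=1$.
\end{Lemma}

\begin{Lemma}\label{lem:seeds}
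\begin{enumerate}[(1)]
\item \cite{KY} There is a Boolean function in $9$ variables with nonlinearity $242$, that is, with linearity $28$.
\item \cite{PW} There is a Boolean function in $15$ variables with nonlinearity $16276$, that is, with linearity $216$.
\end{enumerate}
\end{Lemma}

\subsection{Two-to-one polynomials of degree two}

The next lemma is classical.

\begin{Lemma}\label{lem:two}
Let $A,B,C\in K$ with $B\neq0$.
\begin{enumerate}[(1)]
\item If $A\ne0$, then $f(t)=At^2+Bt$ is two-to-one on $K$, and $C\in{\rm Im}(f)$ if and only if $\tr(AC/B^2)=0$.
\item The form $Ax^2+Bxy+Cy^2$ has exactly $1+\chi(AC/B^2)$ zeros on the projective line over $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $f(B\tau/A)=(B^2/A)(\tau^2+\tau)$. The additive map $\tau\mapsto\tau^2+\tau$ has kernel $\gf_2$, and its image is the kernel of $\tr$.

(2) If $A\neq0$, the zeros are the points $(t:1)$ with $f(t)=C$, so (1) applies. If $A=0$, the form is $y(Bx+Cy)$, which has two zeros.
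\end{proof}

\section{Vectorial functions from two-to-one polynomials}

In this section, we first compute the Walsh transforms of a family of quadratic forms. We then show that their signs can be prescribed, and we concatenate the forms.

\subsection{A family of quadratic forms}

Fix $c\in K$. For $p\in K^*$, homogenize and scale the two-to-one polynomial $t^2+pt+c^2$ to obtain
\begin{equation}\label{eq:Q}
Q_p(x,y)=\frac{x^2+pxy+c^2y^2}{p^2},\qquad (x,y)\in K^2.
\end{equation}

\begin{Prop}\label{prop:Q}
For all $a_1,a_2\in K$ and $b,p\in K^*$,
$$
\sum_{x,y\in K}\chi\big(bQ_p(x,y)+a_1x+a_2y\big)
=q\,\chi\!\left(\frac cp\right)\chi\!\left(\frac{p\,a_1a_2}{b}\right)\chi\!\left(\frac{c^2a_1^2+a_2^2}{b}\right).
$$
\end{Prop}

\begin{proof}
Since $\chi(a_1x+a_2y)=\chi(a_1^2x^2+a_2^2y^2)$, the sum equals $\sum_{x,y}\chi(R(x,y))$, where $R=Ax^2+Bxy+Cy^2$ with
$$
A=\frac b{p^2}+a_1^2,\qquad B=\frac bp\neq0,\qquad C=\frac{bc^2}{p^2}+a_2^2 .
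$$
For a nonzero vector $v\in K^2$, the sum $\sum_{\lambda\in K^*}\chi(\lambda^2R(v))$ is $q-1$ if $R(v)=0$ and $-1$ otherwise. Let $N$ be the number of projective zeros of $R$. Summing over the $q+1$ lines through the origin and using Lemma \ref{lem:two}, we get
$$
\sum_{x,y\in K}\chi(R(x,y))=1+qN-(q+1)=q(N-1)=q\,\chi(AC/B^2).
$$
Finally,
$$
\frac{AC}{B^2}=\left(\frac cp\right)^2+\left(\frac{p\,a_1a_2}{b}\right)^2+\frac{c^2a_1^2+a_2^2}{b},
$$
and the two outer squares can be dropped inside $\chi$.
\end{proof}

The three signs in Proposition \ref{prop:Q} play different roles. The first one records whether $c^2$ is a value of $t^2+pt$, and it does not depend on $a_1,a_2,b$. The second one is an additive character of $p$. The third one does not depend on $p$.

\subsection{Prescribing the signs}

We now let $p$ run through an affine subspace, on which the first sign can be made arbitrary.

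\begin{Lemma}\label{lem:interp}
Let $s\ge1$ and $k\ge 2^s+s-1$, and let $V$ be an $s$-dimensional $\gf_2$-subspace of $K$. Then there is $\theta\in K\setminus V$ with the following property: for every $h:V\to\gf_2$ there is $c\in K$ such that
\begin{equation}\label{eq:interp}
\tr\!\left(\frac{c}{\theta+z}\right)=h(z)\qquad\text{for all } z\in V.
\end{equation}
\end{Lemma}

\begin{proof}
For a nonempty subset $S\subseteq V$, put
$$
g_S(T)=\sum_{z\in S}\ \prod_{z'\in S\setminus\{z\}}(T+z')\in K[T].
$$
This polynomial has degree at most $|S|-1$. It is nonzero, because $g_S(z)\neq0$ for $z\in S$. Hence the number of elements of $K$ that lie in $V$ or are roots of some $g_S$ is at most
$$
2^s+\sum_{\emptyset\ne S\subseteq V}(|S|-1)=2^s+2^{2^s+s-1}-2^{2^s}+1<2^{2^s+s-1}\le q,
$$
where we used $2^s+1<2^{2^s}$. Let $\theta$ be any other element of $K$. For each nonempty $S\subseteq V$,
$$
\sum_{z\in S}\frac1{\theta+z}=\frac{g_S(\theta)}{\prod_{z\in S}(\theta+z)}\neq0 .
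$$
Thus the $2^s$ elements $1/(\theta+z)$ are linearly independent over $\gf_2$. Since the trace form is nondegenerate, the linear forms $c\mapsto\tr(c/(\theta+z))$ are linearly independent as well. Therefore they take any prescribed values simultaneously.
\end{proof}

\subsection{The construction}

Every linear form on $U=K\times K\times V$ can be written uniquely as
$$
(x,y,z)\mapsto\tr(a_1x+a_2y)+u(z),\qquad a_1,a_2\in K,\ u\in V^*.
$$
We denote it by $(a_1,a_2,u)$. For $\gamma\in K$, let $\ell_\gamma\in V^*$ be the form $z\mapsto\tr(\gamma z)$.

\begin{Th}\label{th:main}
Let $s\ge1$, $k\ge2^s+s-1$ and $n=2k+s$. Let $h$ be a Boolean function on an $s$-dimensional subspace $V$ of $K$, and choose $\theta\in K\setminus V$ and $c\in K$ satisfying \eqref{eq:interp}. Define the $(n,k)$-function $F:K\times K\times V\to K$ by
\begin{equation}\label{eq:F}
F(x,y,z)=\frac{xy}{\theta+z}+\left(\frac{x+cy}{\theta+z}\right)^2 .
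\end{equation}
Then the following hold.
\begin{enumerate}[(1)]
\item For all $a_1,a_2\in K$, $u\in V^*$ and $b\in K^*$,
\begin{equation}\label{eq:WF}
W_F(a_1,a_2,u;b)=2^k\,\chi\!\left(\frac{a_2^2+\theta a_1a_2+c^2a_1^2}{b}\right)W_h\big(u+\ell_{a_1a_2/b}\big).
\end{equation}
\item Every component of $F$ has linearity $2^k\lin(h)$. In particular, $\lin(F)=2^k\lin(h)$.
\item $F$ is balanced if and only if $h$ is balanced. If $h$ is $1$-resilient with respect to a basis of $V$, then $F$ is $1$-resilient with respect to the union of this basis and any bases of the two copies of $K$.
\end{enumerate}
\end{Th}

\begin{proof}
(1) Note that $F(x,y,z)=Q_{\theta+z}(x,y)$ and $\theta+z\neq0$. By Proposition \ref{prop:Q} and \eqref{eq:interp},
\begin{eqnarray*}
W_F(a_1,a_2,u;b)&=&\sum_{z\in V}(-1)^{u(z)}\sum_{x,y\in K}\chi\big(bQ_{\theta+z}(x,y)+a_1x+a_2y\big)\\
&=&q\,\chi\!\left(\frac{c^2a_1^2+a_2^2}{b}\right)\sum_{z\in V}(-1)^{u(z)+h(z)}\chi\!\left(\frac{(\theta+z)a_1a_2}{b}\right)\\
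&=&q\,\chi\!\left(\frac{a_2^2+\theta a_1a_2+c^2a_1^2}{b}\right)\sum_{z\in V}(-1)^{h(z)+u(z)+\ell_{a_1a_2/b}(z)},
\end{eqnarray*}
which is \eqref{eq:WF}.

(2) For fixed $a_1,a_2,b$, the form $u+\ell_{a_1a_2/b}$ runs through $V^*$ as $u$ does. The claim follows from (1).

(3) If $a_1a_2=0$, then \eqref{eq:WF} gives $W_F(a_1,a_2,u;b)=\pm2^kW_h(u)$. Taking $(a_1,a_2,u)=0$ proves the first claim. If $(a_1,a_2,u)$ has Hamming weight at most one, then $a_1a_2=0$ and $u$ has weight at most one. This proves the second claim.
\end{proof}

\begin{Rem}
Two ingredients above have a long history. The sign $\chi(c/p)$ is given by the Arf invariant of $Q_p$, and the expression $q(N-1)$ is the one that relates two-to-one functions to Dillon's class $\mathcal H$ of bent functions in \cite{CM} and to vectorial bent functions in \cite{Mesnager}. Concatenating bent functions while controlling their duals is the principle of Carlet's secondary construction \cite{Carlet96}. What is new here is the family \eqref{eq:F}: for all $b\neq0$ simultaneously, the duals depend affinely on $z$ except for one term $h(z)$, and this term is arbitrary.
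\end{Rem}

\begin{Rem}
Given $h$, the function $F$ is easy to find. By the proof of Lemma \ref{lem:interp}, a random $\theta\in K$ fails with probability less than $2^{2^s+s-1-k}$. Testing $\theta$ and finding $c$ are problems of linear algebra over $\gf_2$ of size at most $k\times k$.
\end{Rem}

\section{The maximum nonlinearity in odd dimension}

We first show that every bound for Boolean functions is inherited by vectorial functions in sufficiently many variables.

\begin{Th}\label{th:transfer}
Let $n,m,s$ be positive integers with $n\equiv s\pmod 2$ and
\begin{equation}\label{eq:range}
n\ge\max\{2m+s,\ 2^{s+1}+3s-2\}.
\end{equation}
Then $\mu(n,m)\le\mu(s,1)$ and $\mu'(n,m)\le\mu'(s,1)$.
\end{Th}

\begin{proof}
Put $k=(n-s)/2$. Condition \eqref{eq:range} says that $k\ge m$ and $k\ge2^s+s-1$. Let $h$ be a Boolean function in $s$ variables with $\lin(h)=2^{s/2}\mu(s,1)$. Regard $h$ as a function on an $s$-dimensional subspace of $K$, and let $F$ be given by Lemma \ref{lem:interp} and Theorem \ref{th:main}. Choose a surjective linear map $\pi:K\to\gf_2^m$. Each component of $\pi\circ F$ is a component of $F$, so
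$$
\lin(\pi\circ F)=2^k\lin(h)=2^{n/2}\mu(s,1).
$$
For the second inequality, start from a balanced $h$ with $\lin(h)=2^{s/2}\mu'(s,1)$. Then $F$ is balanced by Theorem \ref{th:main}(3), and so is $\pi\circ F$.
\end{proof}

The following theorem is the vectorial form of the conjectures of Patterson--Wiedemann and Dobbertin.

\begin{Th}\label{th:PW}
For every $\varepsilon>0$ there is a constant $C$ with the following property. For all odd $n$ and all $m$ with $1\le m\le n/2-C$, there is a balanced $(n,m)$-function $F$ with
$$
\nl(F)\ge2^{n-1}-(1+\varepsilon)\,2^{n/2-1}.
$$
Consequently, $\mu(n,m)\to1$ and $\mu'(n,m)\to1$ whenever $n$ is odd and $n/2-m\to\infty$.
\end{Th}

\begin{proof}
By Lemma \ref{lem:schmidt}, there is an odd $s$ with $\mu'(s,1)\le1+\varepsilon$. Put $C=2^s+2s$. If $m\le n/2-C$, then $n\ge2m+2^{s+1}+4s$, so \eqref{eq:range} holds. For odd $n$, Theorem \ref{th:transfer} and \eqref{eq:cr} now give
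$$
1\le\mu(n,m)\le\mu'(n,m)\le1+\varepsilon,
$$
which proves both assertions.
\end{proof}

With the functions in Lemma \ref{lem:seeds}, all constants become explicit.

\begin{Th}\label{th:explicit}
Let $n$ be odd.
\begin{enumerate}[(1)]
\item If $n\ge1049$ and $1\le m\le(n-9)/2$, then there is an $(n,m)$-function with nonlinearity at least $2^{n-1}-\frac78\cdot2^{(n-1)/2}$.
\item If $n\ge65579$ and $1\le m\le(n-15)/2$, then there is an $(n,m)$-function with nonlinearity at least $2^{n-1}-\frac{27}{32}\cdot2^{(n-1)/2}$.
\end{enumerate}
In both cases the bent concatenation bound \eqref{eq:bc} is exceeded.
\end{Th}

\begin{proof}
The number $2^{s+1}+3s-2$ equals $1049$ for $s=9$ and $65579$ for $s=15$. By Lemma \ref{lem:seeds},
$$
\mu(9,1)\le\frac{28}{2^{9/2}}=\frac78\sqrt2,\qquad \mu(15,1)\le\frac{216}{2^{15/2}}=\frac{27}{32}\sqrt2 .
$$
The claims follow from Theorem \ref{th:transfer}.
\end{proof}

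\begin{example}
For $s=9$ and $k=520$, formula \eqref{eq:F} gives a $(1049,520)$-function with nonlinearity $2^{1048}-7\cdot2^{521}$. The bent concatenation bound in this dimension is $2^{1048}-8\cdot2^{521}$.
\end{example}

\begin{Rem}
The condition $n/2-m\to\infty$ cannot be removed for functions of our type. Suppose that $n=2m+s$ with $s\ge1$ odd, and that all Walsh values of $F$ are divisible by $2^m$, as in \eqref{eq:WF}. Then \eqref{eq:cr} gives $\lin(F)\ge2^m\lceil2^{s/2}\rceil$. Since $2^{s/2}$ is irrational, $\lin(F)/2^{n/2}$ stays away from $1$ when $s$ is bounded. We do not know whether the condition is necessary for general functions.
\end{Rem}

\begin{Prob}
Let $1/2\le\rho<1$. Does $\mu(n,\lfloor\rho n\rfloor)$ tend to $1$ as $n$ tends to infinity through odd values? Is it at least smaller than $\sqrt2$ for all large odd $n$?
\end{Prob}

\section{Binary linear codes from the new functions}

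Formula \eqref{eq:WF} also gives the signs of the Walsh values, and hence the full weight distribution of $\mathcal{C}_F$. Replacing $h$ by $h+1$ if necessary, we may assume that $h(0)=0$. For an integer $w$, put
$$
M_w=|\{u\in V^*: W_h(u)=w\}|.
$$

\begin{table}[!t]
\centering
\caption{The weight distribution of the code $\mathcal{C}_F$ in Theorem \ref{th:code}}\label{tab:wd}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc}
\hline
Weight & Multiplicity\\
\hline
$0$ & $1$\\
$2^{n-1}$ & $2^n-1+q^2(q-1)M_0$\\
$2^{n-1}-2^{k-1}w$, \ $0<|w|\le 2^s$ & $\frac{q(q-1)}2\big((q+1)M_w+(q-1)M_{-w}\big)$\\
\hline
\end{tabular}
\end{table}

\begin{Th}\label{th:code}
Let $F$ be the function in Theorem \ref{th:main}, with $h(0)=0$. Then
\begin{enumerate}[(1)]
\item $\mathcal{C}_F$ is a $[2^n-1,n+k]$ code whose weight distribution is given in Table \ref{tab:wd}. If $|W_h|$ takes exactly $t$ nonzero values, then $\mathcal{C}_F$ has exactly $2t+1$ nonzero weights.
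\item $\widetilde{\mathcal{C}}_F$ is a $\left[2^n,\ n+k+1,\ 2^{n-1}-2^{k-1}\lin(h)\right]$ code.
\end{enumerate}
\end{Th}

\begin{proof}
We have $F(0,0,0)=0$ and $\lin(F)\le2^{k+s}<2^n$. This gives both dimensions, and (2) follows from Theorem \ref{th:main}(2).

For (1), the codewords with $b=0$ are the zero word and $2^n-1$ words of weight $2^{n-1}$. Now fix $b\neq0$, and let $\sigma(a_1,a_2)$ be the character value in \eqref{eq:WF}. Since $a_2^2+\theta a_1a_2+c^2a_1^2=\theta^2Q_\theta(a_2,a_1)$, Proposition \ref{prop:Q} yields
$$
\sum_{a_1,a_2\in K}\sigma(a_1,a_2)=q\,\chi(c/\theta)=q(-1)^{h(0)}=q.
$$
Hence $\sigma=1$ for $q(q+1)/2$ pairs $(a_1,a_2)$, and $\sigma=-1$ for the other $q(q-1)/2$ pairs. For each pair, $u+\ell_{a_1a_2/b}$ runs through $V^*$ as $u$ does. Therefore the number of triples $(a_1,a_2,u)$ with $W_F(a_1,a_2,u;b)=2^kw$ is
$$
\frac{q(q+1)}2M_w+\frac{q(q-1)}2M_{-w}.
$$
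Summing over the $q-1$ values of $b$ and applying \eqref{eq:wt}, we obtain Table \ref{tab:wd}. For $w\neq0$, the multiplicity is positive exactly when $M_w+M_{-w}>0$, which gives the number of weights.
\end{proof}

\begin{example}
Let $k=2$, $V=\gf_2$, $\theta\in\gf_4\setminus\gf_2$, $c=0$ and $h=0$. Then $M_0=M_2=1$, and $\mathcal{C}_F$ is a $[31,7,12]$ code with weight enumerator
$$
1+30X^{12}+79X^{16}+18X^{20}.
$$
\end{example}

Finally, Theorem \ref{th:PW} takes the following form for codes.

\begin{Cor}
For every $\varepsilon>0$ there is a constant $C$ such that, for every odd $n\ge2C+2$, the code ${\rm RM}(1,n)$ is contained in a binary linear code of length $2^n$, dimension at least $3n/2-C$ and minimum distance at least $2^{n-1}-(1+\varepsilon)2^{n/2-1}$. No linear code that properly contains ${\rm RM}(1,n)$ has minimum distance greater than $2^{n-1}-2^{n/2-1}$.
\end{Cor}

\begin{proof}
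We may assume that $\varepsilon<1$. Take $\widetilde{\mathcal{C}}_F$ for the function $F$ in Theorem \ref{th:PW} with $m=\lfloor n/2-C\rfloor\ge1$. Its dimension is $n+m+1\ge3n/2-C$. The last assertion is \eqref{eq:cr} applied to a codeword outside ${\rm RM}(1,n)$.
\end{proof}

\section{Conclusion}

In this paper, the images of the two-to-one polynomials $t^2+pt$ were used to give all components of a vectorial function the Walsh spectrum of one prescribed Boolean function, up to scaling and signs. Together with Schmidt's theorem, this shows that the covering radius bound is asymptotically tight for odd $n$ whenever $n/2-m\to\infty$, even for balanced functions. It also gives functions with $(n-9)/2$ outputs above the bent concatenation bound, and linear codes whose weight distributions are determined by the prescribed function. Small dimensions and larger numbers of outputs remain open for odd $n$.

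\end{document}
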